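# Large and non-radial breathers of the cubic Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real, time-periodic, weakly localized solutions of $\partial_t^2U-\Delta U+m^2U=\Gamma(x)U^3$ on $\mathbb R\times\mathbb R^3$. For every bounded $\Gamma$ and every frequency $\omega>m$ we construct breathers of every size. No symmetry, sign, decay or nondegeneracy assumption is needed. For radial waves we prove a priori bounds which show that the incoming wave can be prescribed without any smallness condition, for instance when $\Gamma\equiv\pm1$. We also extend Scheider's local bifurcation theorem to non-radial solutions and to frequencies below $m$, and we prove a global alternative for branches through stationary solutions.

## 1. Introduction

Let $m>0$ and $\Gamma\in L^\infty(\mathbb R^3;\mathbb R)$, and consider
$$\partial_t^2U-\Delta U+m^2U=\Gamma(x)U^3\qquad\text{on }\mathbb R\times\mathbb R^3. \tag{1}$$

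### Previous results

Scheider [S] assumes that $\Gamma$ is radial and $C^1$, that $\omega>m$, and that (1) has a nondegenerate radial stationary solution $w\ne0$. For each $s\in\mathbb N$ he finds a local curve of radial $2\pi/\omega$-periodic solutions that leaves $w$ in the direction of the $s$-th mode. He leaves open the global bifurcation picture and the existence of large breathers [S, Remark 1(e) and §1.2].

Mandel and Scheider [MS] obtain unbounded sequences of distributional breathers, without symmetry, for nonlinearities $Q(x)|U|^{p-2}U$. Their $Q$ has one sign and lies in a Lebesgue space with finite exponent. In three dimensions they need $p<4$. Both the cubic nonlinearity and constant coefficients are therefore excluded. These are the strongest results I know for equations of this type.

For a single nonlinear Helmholtz equation, Gutiérrez [G] and Mandel [M] treat small incident waves. Chen, Evéquoz and Weth [CEW] obtain unbounded branches when $Q=O(|x|^{-2-\varepsilon})$ on $\mathbb R^3$. They reach all incident waves when $Q\le0$ has sufficiently small support. We borrow from [CEW] the plan of combining the outgoing resolvent, a Liouville theorem and degree theory. Here it must be carried out for infinitely many coupled equations and a coefficient that need not decay.

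### Setting

Throughout, $\omega>0$ and $m/\omega\notin\mathbb N$. Functions have period $T=2\pi/\omega$ in $t$ and are real unless stated otherwise. We write $U=\sum_kU_k(x)e^{-ik\omega t}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

A continuous function $U$ is *localized* if
$$|U_k(x)|\le C_{M,\varepsilon}(1+|k|)^{-M}\langle x\rangle^{-1+\varepsilon}\qquad\text{for all }M,\varepsilon>0 .$$
A *solution* is a localized distributional solution of (1), and a *breather* is a non-stationary solution. A *free wave* is a solution for $\Gamma=0$. We call $U$ *antiperiodic* if $U(t+T/2,x)=-U(t,x)$.

Call the mode $k$ *open* if $|k|\omega>m$ and *closed* otherwise. Put
$$\kappa_k=\begin{cases}\operatorname{sgn}(k)\sqrt{k^2\omega^2-m^2},&k\text{ open},\\ i\sqrt{m^2-k^2\omega^2},&k\text{ closed},\end{cases}\qquad \mathcal R_kf=\frac{e^{i\kappa_k|\cdot|}}{4\pi|\cdot|}*f .$$
Define $(\mathcal Rf)_k=\mathcal R_kf_k$. This is the outgoing right inverse of $\partial_t^2-\Delta+m^2$, and it preserves real functions. Let $\mathcal N(U)=\mathcal R(\Gamma U^3)$.

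If $U$ is a solution, then $U-\mathcal N(U)$ is a free wave, because $|x|^{-1}*\langle x\rangle^{-3+\varepsilon}\le C\langle x\rangle^{-1+\varepsilon}$ for $0<\varepsilon<1$. We call it the *incoming wave* of $U$.

The closed modes of a free wave vanish. Every smooth periodic $g(t,\theta)$ on $\mathbb R\times S^2$ gives a free wave with open modes $\varphi_k(x)=\int_{S^2}e^{i\kappa_kx\cdot\theta}g_k(\theta)\,d\theta$.

We measure size in the Banach space $X$ with the translation-invariant norm
$$\|U\|=\sum_k\|U_k\|_{L^{7/2}(\mathbb R^3)} .$$
Let $G\subset O(3)$ be a group leaving $\Gamma$ invariant. The trivial group is allowed. Let $E$ be either the space $X^G$ of $G$-invariant elements of $X$, or its antiperiodic subspace $X^G_a$. For a free wave $0\neq\varphi\in E$ set
$$\mathcal S=\{(\alpha,U)\in\mathbb R\times E:\ U=\alpha\varphi+\mathcal N(U)\}.$$
By Lemma 3 below, these $U$ are exactly the solutions in $E$ with incoming wave $\alpha\varphi$. For a stationary solution $w\in E$, let $\mathcal C_w$ be the connected component of $(0,w)$ in $\mathcal S$.

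### New results

**Theorem A (breathers of every size).** *Let $\Gamma\in L^\infty(\mathbb R^3)$ be arbitrary, let $\omega>m$, and let $\varphi\ne0$ be a free wave in $E=X^G_a$. Then $\|U\|$ takes every value in $[0,\infty)$ on $\mathcal C_0$. For every $A>0$ there is a breather $U\in E$ with $\|U\|=A$ whose incoming wave is $\alpha\varphi$ for some $\alpha>0$.*

*The same holds for $\omega<m$, with $\alpha\geq 0$, if $G=O(3)$ or if $\Gamma\to0$ at infinity.*

**Theorem B (prescribed incoming waves).** *Let $\Gamma\in L^\infty$ be radial and let $\varphi\neq0$ be a radial free wave of any size. Assume one of the following:*

*(a) $\Gamma\in C^1$ has no zeros, $\omega>m$, and $\varphi$ is antiperiodic;*

*(b) $\Gamma$ is a negative constant.*

*Then (1) has a radial breather whose incoming wave is exactly $\varphi$.*

**Theorem C (branches through stationary solutions).** *Let $E=X^G$ and let $w\in E$ be a stationary solution, possibly zero. Assume:*

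(ND) *for each closed $k$, the number $k^2\omega^2$ is not an eigenvalue of $-\Delta+m^2-3\Gamma w^2$ on the $G$-invariant functions in $H^2(\mathbb R^3)$.*

*(i) The incoming wave gives a bijection between the solutions in $E$ near $w$ and the free waves in $E$ near $0$. Its inverse $\varphi\mapsto U[\varphi]$ is the restriction of a real-analytic map. The derivative $\frac{d}{d\alpha}U[\alpha\varphi]|_{\alpha=0}$ has exactly the same nonzero modes as $\varphi$.*

*(ii) For each free wave $0\ne\varphi\in E$, either $\mathcal C_w$ is noncompact or it contains a point $(0,w')$ with $w'\ne w$. If $G=O(3)$ or $\Gamma\to0$ at infinity, "noncompact" can be replaced by "unbounded". If $\omega>m$ and $(\alpha,U)\in\mathcal S$, then $U$ is stationary if and only if $\alpha=0$.*

*(iii) If $G=O(3)$ and $s\in\mathbb N$ satisfies $s\omega>m$, there is a curve of solutions $U^\alpha=w+\alpha\cos(s\omega t)z(x)+O(\alpha^2)$, with $z\neq0$, that are even in $t$. It is analytic in each of the norms $\sum_k(1+|k|)^M\|\langle x\rangle U_k\|_\infty$.*

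**Proposition D.** *(i) Solutions are $C^2$ if $\Gamma$ is locally Hölder continuous. If $\Gamma$ is radial, radial solutions satisfy the localization bound with $\varepsilon=0$.*

*(ii) Unless $\Gamma=0$ a.e., every breather has infinitely many nonzero modes.*

*(iii) If $\omega>m$, no breather belongs to $L^2((0,T)\times\mathbb R^3)$.*

For $\omega>m$ and $G=O(3)$, condition (ND) follows from Scheider's nondegeneracy assumption. Thus Theorem C(iii) and Proposition D contain his theorem. Theorem C(ii) gives a global alternative of the kind he asks for, in which other stationary solutions occur only at $\alpha=0$.

For $\Gamma\equiv1$ and the ground state $w$, the kernel of the linearization is spanned by the odd functions $\partial_jw$ [W, K]. Hence (ND) holds for $G=\{\pm I\}$ and $\omega>m$, and non-radial breathers bifurcate from $w$. For $\Gamma\equiv-1$ there is no nonzero stationary solution, so [S] does not apply, whereas Theorems A and B do.

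We do not decide which alternative occurs in Theorem C(ii) when $w\ne0$. We also do not claim that $\alpha$ is unbounded in the generality of Theorem A.

## 2. Linear estimates and regularity

Fix $p=7/6$ and $q=3p=7/2$. Put
$$\|U\|_{M,r}=\sum_k(1+|k|)^M\|U_k\|_{L^r},\qquad \tau_U(\rho)=\|1_{\{|x|\ge\rho\}}U\| .$$
Hölder's inequality gives $\|UVW\|_{M,r/3}\le\|U\|_{M,r}\|V\|_{M,r}\|W\|_{M,r}$ for $M\geq0$ and $r\ge3$. A subset of $X$ is *tight* if $\tau_U(\rho)\to0$ uniformly on it as $\rho\to\infty$. We use the same word for the norm $\|\cdot\|_{0,p}$ and for subsets of $\mathcal S$.

We need the following result of Gutiérrez [G, Theorem 6]. Convolution with $e^{\pm i|x|}/|x|$ is bounded from $L^a(\mathbb R^3)$ to $L^b(\mathbb R^3)$ if
$$1<a<\tfrac32,\qquad 3<b<\infty,\qquad \tfrac12\le\tfrac1a-\tfrac1b\le\tfrac23 .$$

**Lemma 1.** *Uniformly in $k\in\mathbb Z$ and $\rho\geq1$,*
$$\|\mathcal R_kf\|_r\le C_r(1+|k|)^{4/7-3/r}\|f\|_p\qquad(3<r\le5), \tag{2}$$
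$$\|\mathcal R_kf\|_\infty\le C(\|f\|_p+\|f\|_{5/3}), \tag{3}$$
$$|\mathcal R_k(1_{B_\rho}f)(x)|\le |x|^{-1}\|f\|_{L^1(B_\rho)}\qquad(|x|\ge2\rho), \tag{4}$$
$$\|\mathcal R_kf\|_{L^q(|x|\ge2\rho)}\le C\|f\|_{L^p(|x|\ge\rho)}+C\rho^{-2/49}\|f\|_p . \tag{5}$$
*For radial $f$, (3) also holds for $\langle x\rangle\mathcal R_kf$.*

The exponent in (2) is negative, and it equals $-2/7$ for $r=q$.

*Proof.* We have $|\kappa_k|\asymp1+|k|$. For open $k$, (2) follows from Gutiérrez's theorem by scaling. For the finitely many closed $k$ it follows from Young's inequality, since the kernel lies in $L^s$ for $1\le s<3$.

The kernels are bounded in modulus by $(4\pi|x|)^{-1}\in L^{5/2}+L^7$. This gives (3) and (4).

For (5), apply (2) to $1_{\{|x|\geq\rho\}}f$. By (4) and Hölder's inequality, $|\mathcal R_k(1_{B_\rho}f)|\le C\rho^{-4/7}\|f\|_p$ for $|x|\ge2\rho$. Now use $\|u\|_q\le\|u\|_{13/4}^{13/14}\|u\|_\infty^{1/14}$ on that region, together with (2).

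For radial $f$ and $r=|x|$ we have
$$r\,\mathcal R_kf(r)=\frac1{\kappa_k}\int_0^\infty\sin\big(\kappa_k\min(r,s)\big)\,e^{i\kappa_k\max(r,s)}\,sf(s)\,ds . \tag{6}$$
The product of the sine and the exponential has modulus at most $1$. So the right side is bounded by $C\int|f(y)||y|^{-1}dy\le C(\|f\|_p+\|f\|_{5/3})$. ∎

In particular, $\mathcal N$ is a continuous homogeneous cubic polynomial on $E$.

**Lemma 2.** *If a set is bounded and tight for $\|\cdot\|_{0,p}$, its image under $\mathcal R$ is precompact in $X$.*

*Proof.* By (2), up to an arbitrarily small error we may discard the high modes and the part of the source outside a ball. By (4) we may then discard the part of the image outside a larger ball. What remains is a finite number of convolutions between bounded sets, with kernels in $L^{7/3}$. Approximate these kernels by smooth ones, and use Young's inequality and the Arzelà–Ascoli theorem. ∎

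**Lemma 3.** *Let $\varphi$ be a free wave. Let $U\in X$ satisfy $U=\alpha\varphi+\mathcal N(U)$ and $|\alpha|+\|U\|\le A$.*

*(a) For $M\ge0$ and $3<r\le\infty$, both $\|U\|_{M,r}$ and $\|\nabla U\|_{M,\infty}$ are bounded by constants independent of $(\alpha,U)$. If $\Gamma,\varphi,U$ are radial, the same is true of $\|\langle x\rangle U\|_{M,\infty}$.*

*(b) For $\varepsilon>0$ and $\rho\geq1$ we have $\tau_U(\rho)\le C_\varepsilon\rho^{-1/7+\varepsilon}$. The constant is uniform on tight families of such $U$.*

*(c) $U$ is a solution.*

*Proof.* (a) By (2), $\|U\|_{M+2/7,q}\le C_M+C\|U\|_{M,q}^3$. Induction bounds $\|U\|_{M,q}$ for all $M$. Then (2) covers $3<r\le5$, (3) covers $r=\infty$, and interpolation covers the rest.

Put $f=\Gamma U^3$. Interior estimates for $-\Delta U_k=\kappa_k^2U_k+f_k$ give the gradient bound. In the radial case $\varphi_k$ is a multiple of $\sin(\kappa_k|x|)/|x|$, and we use the radial form of (3).

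(b) Fix $M$, let $\varepsilon$ be small, and put $t_r(\rho)=\|1_{\{|x|\ge\rho\}}U\|_{M,r}$. By (a), $\|f\|_{M,s}\le C_s$ for every $s>1$. Hence $\|1_{B_\rho}f\|_{M,1}\le C_\varepsilon\rho^\varepsilon$. Split $f$ at $|x|=\rho$ and use (2) and (4) to get
$$t_r(2\rho)\le C\,t_q(\rho)^3+C_\varepsilon\rho^{-1+3/r+\varepsilon},\qquad r\in\{q,5\}. \tag{7}$$
Choose $\rho_0$ with $Ct_q(\rho_0)^2\le\frac12$. For $\rho\ge\rho_0$ we then have $t_q(2\rho)\le\frac12t_q(\rho)+C_\varepsilon\rho^{-1/7+\varepsilon}$. Iteration gives $t_q(\rho)\le C\rho^{-1/7+\varepsilon}$. For $M=0$, one $\rho_0$ serves a whole tight family.

(c) Inserting the last bound into (7) gives $t_5(\rho)\le C\rho^{-2/5+\varepsilon}$. Let $|x|=2\rho\geq2$ and split the convolution at $|x-y|=\rho$. For $1<s<3/2$ with conjugate exponent $s'$, Hölder's inequality yields
$$\sum_k(1+|k|)^M|\mathcal R_kf_k(x)|\le C\rho^{1/5}t_5(\rho)^3+C_s\rho^{-1+3/s'}\|f\|_{M,s}.$$
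For $s$ close to $1$ this is $O(\rho^{-1+3\varepsilon})$. Thus $U$ is localized, and it solves (1) mode by mode. ∎

## 3. A Liouville theorem

Let $k$ be open, let $\langle x\rangle f\in L^2(\mathbb R^3)$, and write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. We need three linear facts.

**Flux formula.**
$$\operatorname{Im}\int(\mathcal R_kf)\bar f\,dx=\frac{\kappa_k}{16\pi^2}\int_{S^2}|\hat f(\kappa_k\theta)|^2d\theta . \tag{8}$$
For test functions this follows from $\int_{S^2}e^{i\kappa x\cdot\theta}d\theta=4\pi\sin(\kappa|x|)/(\kappa|x|)$. It extends by density, using Hardy's inequality on the left and the trace theorem on the right.

**Division.** Agmon [A, Theorem 3.2] proved the following. If $\sigma\geq1$ and $h\in H^\sigma(\mathbb R^3)$ has zero trace on the unit sphere, then $\|h/(|\xi|^2-1)\|_{H^{\sigma-1}}\le C_\sigma\|h\|_{H^\sigma}$.

Suppose $\hat f$ vanishes on the sphere $|\xi|=|\kappa_k|$. Then $\widehat{\mathcal R_kf}=\hat f/(|\xi|^2-\kappa_k^2)$, by dominated convergence as the spectral parameter approaches the real axis. Rescaling Agmon's estimate, and using $\inf_k|\kappa_k|>0$, gives
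$$\|\langle x\rangle^{\sigma-1}\mathcal R_kf\|_2\le C_\sigma|\kappa_k|^{-1}\|\langle x\rangle^\sigma f\|_2\qquad(\sigma\ge1), \tag{9}$$
uniformly in $k$.

**Carleman estimate** (see [H, §14.7]). For $\lambda,\beta>0$ and $u\in C_c^\infty(\mathbb R^3\setminus\{0\})$,
$$4\beta\lambda\,\||x|^\beta u\|_2^2\le\||x|^{\beta+1}(\Delta+\lambda)u\|_2^2 . \tag{10}$$
To verify this, put $|x|=e^s$ and $y=|x|^{\beta+1/2}u$. The right side equals $\|Sy-2\beta\partial_sy\|^2$ in $L^2(\mathbb R\times S^2)$, where $S=\partial_s^2+\beta^2-\frac14+\Delta_{S^2}+\lambda e^{2s}$. The cross term in this square is $4\beta\lambda\int e^{2s}|y|^2$, which is the left side.

**Lemma 4.** *Let $|W(t,x)|\le C\langle x\rangle^{-7/4}$. Let $V$ be complex-valued, have only open modes, and satisfy $\|V\|<\infty$. Put $F=WV$. Suppose that $V_k=\mathcal R_kF_k$ and $\operatorname{Im}\int V_k\overline{F_k}=0$ for all open $k$. Then $V=0$.*

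*Proof.* For functions of $(t,x)$, the $L^2$ norms below are averaged over a period. Since $\langle x\rangle^{-3/4}\in L^{14/3}$, we have $\langle x\rangle F\in L^2$. By (8), $\widehat{F_k}$ vanishes on $|\xi|=|\kappa_k|$ for all open $k$. Then (9) and Parseval's identity give
$$\|\langle x\rangle^{\sigma-1}V\|_2\le C_\sigma\|\langle x\rangle^\sigma F\|_2\le C_\sigma'\|\langle x\rangle^{\sigma-7/4}V\|_2 .$$
Starting from $\sigma=1$ and iterating, we find that $\langle x\rangle^\sigma V\in L^2$ for all $\sigma$. Estimate (9) also gives $\sum\kappa_k^2\|V_k\|_2^2<\infty$. The equations $-\Delta V_k=\kappa_k^2V_k+F_k$ then give $\sum\|\nabla V_k\|_2^2<\infty$.

Let $0<\eta<1$. Take a smooth cutoff $\chi$ that vanishes on $B_{\eta/2}$ and equals $1$ outside $B_\eta$. By density, (10) applies to $\chi V_k$ with $\lambda=\kappa_k^2\ge\lambda_0>0$. Sum over the open $k$ and use that $|x|W$ is bounded:
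$$4\beta\lambda_0\||x|^\beta\chi V\|_2^2\le C\||x|^\beta\chi V\|_2^2+C_\eta\,\eta^{2\beta}.$$
The constants are independent of $\beta$. So $\|(|x|/\eta)^\beta\chi V\|_2$ stays bounded as $\beta\to\infty$, which forces $V=0$ for $|x|>\eta$. Since $\eta$ is arbitrary, $V=0$. ∎

**Proposition 5.** *Let $\omega>m$ and $\Gamma\in L^\infty$. Every $U\in X$ with $U=\mathcal R(\Gamma U^3)$ is stationary.*

This is a three-dimensional counterpart of Coron's restriction on breather periods in one dimension [Co].

*Proof.* By Lemma 3, $U$ is localized. Put $f=\Gamma U^3$. The function $f\,\partial_tU$ is integrable and has zero time average, so
$$\sum_{k\neq0}k\omega\operatorname{Im}\int U_k\overline{f_k}\,dx=0 .$$
All $k\ne0$ are open, and by (8) every term is nonnegative. Hence every term vanishes. Lemma 4 now applies with $V=\partial_tU$, $W=3\Gamma U^2$ and $F=\partial_tf$. ∎

**Proposition 6.** *Bounded subsets of $\mathcal S$ are tight in each of the following cases:*

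*(a) $G=O(3)$;*

*(b) $\Gamma\to0$ at infinity;*

*(c) $\omega>m$ and $E=X_a^G$.*

*Proof.* Case (a) follows from Lemma 3(a). In the other cases we use a translation argument of concentration-compactness type.

Suppose $(\alpha_n,U^n)\in\mathcal S$ is bounded and $\tau_{U^n}(\rho_n)\ge c>0$ with $\rho_n\to\infty$. The norms $\|U^n\|_{1,q}$ are bounded. So along a subsequence there is a fixed $k$ with $\|U_k^n\|_{L^q(|x|\ge\rho_n)}\ge c'>0$. The norms $\|U^n_k\|_{13/4}$ are also bounded. By interpolation there are points $x_n$ with $|x_n|\geq\rho_n$ and $|U^n_k(x_n)|\ge c''>0$.

By Lemma 3(a), a subsequence of $V^n=U^n(\cdot,x_n+\cdot)$ converges locally uniformly to some $V\ne0$. Fatou's lemma gives $V\in X$. We may also assume that $\Gamma(x_n+\cdot)\to\Gamma_\infty$ weak-$*$ in $L^\infty$.

Each mode of $\Gamma(x_n+\cdot)(V^n)^3$ then converges weakly in $L^p$ to the corresponding mode of $\Gamma_\infty V^3$. The operators $\mathcal R_j:L^p\to L^q$ are bounded and commute with translations. Moreover $\varphi(\cdot,x_n+\cdot)\to0$ locally uniformly. Therefore
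$$V=\mathcal R(\Gamma_\infty V^3).$$
In case (b), $\Gamma_\infty=0$. In case (c), $V$ is antiperiodic, and it is stationary by Proposition 5. In both cases $V=0$, a contradiction. ∎

## 4. Proofs of Theorems A and C and Proposition D

### Proof of Theorem C(i)

The operator $\mathcal K=D\mathcal N(w)$, given by $\mathcal KV=\mathcal R(3\Gamma w^2V)$, is compact on $E$ by Lemma 2. It acts mode by mode.

Suppose $z\in L^q$ is $G$-invariant and $z=\mathcal R_k(3\Gamma w^2z)$. If $k$ is closed, then $z\in H^2$ because $w^2z\in L^2$, so $z=0$ by (ND). If $k$ is open, Lemma 4 applies to $V=ze^{-ik\omega t}$, since $W=3\Gamma w^2$ is real and independent of $t$. Again $z=0$.

Thus $I-\mathcal K$ is invertible. Hence $I-\mathcal N$ is an analytic diffeomorphism from a neighbourhood of $w$ onto a neighbourhood of $0$. By Lemma 3 it matches solutions with free waves. The derivative in (i) is $(I-\mathcal K)^{-1}\varphi$, which has the same nonzero modes as $\varphi$. ∎

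### Proof of Theorem C(iii)

Let $\mathcal A_k$ be the action of $I-\mathcal K$ on the $k$-th mode. The inverses $\mathcal A_k^{-1}$ are uniformly bounded on radial $L^q$ functions. Moreover
$$(-\Delta-\kappa_k^2)\mathcal A_k=L_k:=-\Delta-\kappa_k^2-3\Gamma w^2,$$
and $L_k$ has real coefficients. For real radial $f$ set $\mathcal B_kf=\operatorname{Re}(\mathcal A_k^{-1}\mathcal R_kf)$. Then
$$L_k\mathcal B_k=I,\qquad \mathcal B_{-k}=\mathcal B_k,\qquad \|\mathcal B_k\|_{p\to q}\le C(1+|k|)^{-2/7}.$$
Let $\mathcal B$ act by $\mathcal B_k$ on the $k$-th mode. Let $z\ne0$ be the real or the imaginary part of $\mathcal A_s^{-1}(\sin(\kappa_s|x|)/|x|)$, so that $L_sz=0$.

In the space of radial elements of $X$ that are even in $t$, the implicit function theorem solves
$$V=\alpha\cos(s\omega t)z+\mathcal B\big(\Gamma(3wV^2+V^3)\big)$$
analytically for small $\alpha$. Then $U^\alpha=w+V$ satisfies (1). Since $\mathcal B$ gains a factor $(1+|k|)^{-2/7}$, induction shows that $U^\alpha$ is analytic in every norm $\|\cdot\|_{M,q}$. The same holds for $\varphi^\alpha=U^\alpha-\mathcal N(U^\alpha)$.

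The closed modes of $\varphi^\alpha$ vanish and its open modes are multiples of $\sin(\kappa_k|x|)/|x|$. Hence $\|\langle x\rangle\varphi^\alpha_k\|_\infty\le C(1+|k|)\|\varphi_k^\alpha\|_q$. Now use $U^\alpha=\varphi^\alpha+\mathcal N(U^\alpha)$. Estimate (2) gives analyticity in $\|\cdot\|_{M,5}$, and the radial form of (3) then gives it in the stated norms. ∎

### Global continuation

**Proposition 7.** *The set $\mathcal C_0$ is never both bounded and tight. If $w$ is as in Theorem C and $\mathcal C_w$ is bounded and tight, then $\mathcal C_w$ contains a point $(0,w')$ with $w'\ne w$.*

*Proof.* The map $\mathcal N$ need not be compact on $E$, so we pass to a smaller space. Let $\delta=1/50$, and let $Y\subset E$ be the Banach space with norm
$$\|U\|_Y=\|U\|+\sup_{\rho\ge1}\rho^\delta\tau_U(\rho).$$
It contains all localized elements of $E$. By (5), the function $Z=\mathcal R(\Gamma UVW)$ satisfies
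$$\|Z\|+\sup_{\rho\geq1}\rho^{2\delta}\tau_Z(\rho)\le C\|U\|_Y\|V\|_Y\|W\|_Y .$$
So $\mathcal N$ is a continuous polynomial on $Y$. By Lemma 2 it maps bounded subsets of $Y$ to precompact subsets of $X$. These images are also precompact in $Y$, by the inequality $\rho^\delta\tau_Z\le(\rho^{2\delta}\tau_Z)^{1/2}\|Z\|^{1/2}$ applied to differences. Thus $\mathcal N$ is compact on $Y$.

Suppose that $\mathcal C_w$ is bounded and tight, where $w=0$ for the first claim. Let $\mathcal D\subset\mathcal C_w$ be the component of $(0,w)$ in $\mathcal S$ for the topology of $\mathbb R\times Y$. By Lemma 3(b), $\mathcal D$ is bounded in $\mathbb R\times Y$, hence compact.

The standard separation argument (see [R]) gives a bounded open set $\mathcal O\subset\mathbb R\times Y$ with $\mathcal D\subset\mathcal O$ and $\partial\mathcal O\cap\mathcal S=\emptyset$. It can be chosen to avoid any given closed set disjoint from $\mathcal D$. The slices $\mathcal O_\alpha$ are empty for large $\alpha$, so homotopy invariance of the Leray–Schauder degree gives
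$$\deg(I-\mathcal N,\mathcal O_0,0)=0. \tag{11}$$

If $w=0$, then $\mathcal S=-\mathcal S$ and $\mathcal D=-\mathcal D$. We may therefore replace $\mathcal O$ by $\mathcal O\cap(-\mathcal O)$. Borsuk's theorem makes the degree odd, contradicting (11).

For the second claim, $\mathcal K$ is compact on $Y$ as the derivative of a compact map, and $I-\mathcal K$ is injective. So $w$ is an isolated zero of $I-\mathcal N$ with index $\pm1$. If $\mathcal D$ contained no other point with $\alpha=0$, we could choose $\mathcal O$ to avoid all other points of $\mathcal S\cap\{\alpha=0\}$. This again contradicts (11). ∎

**Proof of Theorem A.** By Propositions 6 and 7, $\mathcal C_0$ is unbounded. On $\mathcal S$ we have $|\alpha|\,\|\varphi\|\le\|U\|+C\|U\|^3$, so $\|U\|$ is unbounded on $\mathcal C_0$. By connectedness it takes every value in $[0,\infty)$.

The symmetry $(\alpha,U)\mapsto(-\alpha,-U)$ lets us take $\alpha\ge0$. A nonzero antiperiodic solution is not stationary. If $\omega>m$, it has $\alpha\neq0$ by Proposition 5. ∎

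**Proof of Theorem C(ii).** Compact sets are bounded and tight, so both versions of the alternative follow from Propositions 6 and 7. The incoming wave of a stationary solution is a stationary free wave, hence zero. For $\omega>m$ the converse is Proposition 5. ∎

### Proof of Proposition D

(i) Apply Lemma 3(a), and the interior Schauder estimates to each mode.

(ii) Suppose a solution $U$ has finitely many nonzero modes, and let $\Omega=\{\Gamma\ne0\}$. Assume that some $U_l$ with $l\geq1$ does not vanish a.e. on $\Omega$, and take $l$ maximal. Then $U_{3l}\in W^{2,2}_{\rm loc}$ vanishes a.e. on $\Omega$, and hence so does $\Delta U_{3l}$. The equation for the mode $3l$ gives $\Gamma U_l^3=0$ a.e. on $\Omega$, a contradiction.

So for $k\ne0$, the mode $U_k$ vanishes a.e. on $\Omega$ and satisfies $(\Delta+\kappa_k^2)U_k=0$. It is analytic and $\Omega$ has positive measure, so $U_k=0$. Thus $U$ is stationary.

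(iii) By Proposition 5, the incoming wave $\varphi$ of a breather has an open mode $\varphi_k\neq0$. Suppose $U_k\in L^2$, and let $f=\Gamma U^3$. Then $\widehat{f_k}\in H^1$ and $\widehat{f_k}/(|\xi|^2-\kappa_k^2)\in L^2$. The trace of $\widehat{f_k}$ on spheres depends continuously on the radius, so it must vanish on $|\xi|=|\kappa_k|$. By (9), $\varphi_k=U_k-\mathcal R_kf_k$ is then an $L^2$ eigenfunction of $-\Delta$, which is impossible. ∎

## 5. Proof of Theorem B

Take $G=O(3)$, with $E=X_a^G$ in case (a) and $E=X^G$ in case (b). By Propositions 6 and 7, $\mathcal C_0$ is unbounded. It is also connected and symmetric. We prove the a priori bound
$$\sup\{\|U\|:(\alpha,U)\in\mathcal S,\ |\alpha|\le A\}<\infty\qquad\text{for every }A. \tag{12}$$
It follows that $\mathcal C_0$ projects onto the whole $\alpha$-axis, and $\alpha=1$ gives the theorem.

Constants below depend only on $A,\varphi,\Gamma,m,\omega$. We write $[\,\cdot\,]$ for the time average. With $r=|x|$, the $C^2$ function $v=rU$ satisfies
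$$v_{rr}=v_{tt}+m^2v-\Gamma v^3/r^2,\qquad v(t,0)=0 .$$
We treat $r$ as the evolution variable, as is usual in spatial dynamics. Put
$$K=[v_r^2],\quad Q=[v_t^2-m^2v^2],\quad P=\frac{\Gamma[v^4]}{r^2},\quad Z=[v^2],$$
$$H=K+Q+\tfrac12P,\qquad n^2=[v_r^2+v_t^2+v^2].$$
Then $\sup_t|v|\le Cn$, and differentiation gives
$$(K+Q)'=-\frac{2\Gamma[v^3v_r]}{r^2},\qquad H'=\Big(\frac{\Gamma'}{\Gamma}-\frac2r\Big)\frac P2,\qquad Z''=2(K-Q-P). \tag{13}$$
Likewise $[v_rv_t]'=0$. Since $v_t=0$ at $r=0$, the flux $[v_rv_t]$ vanishes identically.

**Step 1: the bound at infinity.** For open $k$ write $\varphi_k=c_k\sin(\kappa_kr)/r$. By Lemma 3(a) and (6), the functions $v_k$ and $v_k'$ are bounded in $r$, with bounds that decrease rapidly in $k$. For closed $k$ both tend to $0$ as $r\to\infty$. For open $k$,
$$v_k=a_ke^{-i\kappa_kr}+b_ke^{i\kappa_kr}+o(1),\qquad a_k=i\alpha c_k/2,$$
and this expansion can be differentiated once.

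Vanishing of the flux gives $\sum k\omega\kappa_k(|b_k|^2-|a_k|^2)=0$. Since $\kappa_k^2\le k\omega\kappa_k$ for open $k$,
$$H(\infty)=(K+Q)(\infty)=2\sum\kappa_k^2(|a_k|^2+|b_k|^2)\le4\sum k\omega\kappa_k|a_k|^2\le J, \tag{14}$$
where $J>0$ is a constant.

**Step 2: there are constants $R\geq1$ and $C$ such that $n(r)\le C$ for $r\ge R$.**

*Case (a).* Only open modes occur, so $e:=K+Q$ is comparable to $n^2$. By (13), $|e'|\le C_1e^2/r^2$. If $e\le2J$ on $[r,\infty)$, then $e(r)\le J+4C_1J^2/r$, which is less than $2J$ for $r>4C_1J$. A continuity argument from infinity gives $e\le2J$ for $r\ge R:=1+4C_1J$.

*Case (b).* Let $\Gamma=-\gamma<0$. Then $H'=\gamma[v^4]/r^3$ and $H(0)=[U(\cdot,0)^2]\ge0$. Hence
$$H\le J,\qquad\gamma\int_0^\infty[v^4]\,r^{-3}dr\le J .$$
So each interval $[\rho-1,\rho]$ with $\rho\geq2$ contains a point where $[v^4]\le C\rho^3$. At that point
$$n^2=H+(m^2+1)[v^2]+\frac{\gamma[v^4]}{2r^2}\le C\rho^{3/2}.$$
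The equation gives $|(n^2)'|\le Cn^2(1+n^2/r^2)$. Thus, as long as $n\le r$, the quantity $n$ grows by at most a constant factor over a unit interval. It follows that there is a constant $R_0$ with
$$n(r)^2\le Cr^{3/2}\qquad(r\ge R_0).$$

Let $R\ge R_0$ and $n_*=\sup_{r\ge R}n(r)$, which is finite by Step 1. For closed $k$ and $r\ge R$,
$$\big|v_k''-|\kappa_k|^2v_k\big|\le Cn^3/r^2\le CR^{-1/2}n_* .$$
The maximum principle gives $|v_k|\le CR^{3/4}+CR^{-1/2}n_*$ on $[R,\infty)$. Using $H\le J$ once more, we find on $[R,\infty)$ that
$$n^2\le C\Big(J+\sum_{k\text{ closed}}|v_k|^2+\frac{n^4}{r^2}\Big)\le CR^{3/2}+CR^{-1/2}n_*^2 .$$
Here $C$ is independent of $R$. Fix $R$ large and absorb the last term.

**Step 3: an averaged bound for $r\le R$.** We use a multiplier of Morawetz–Pohozaev type that works for either sign of $\Gamma$. Let
$$\Lambda=2\max_{[0,R]}|\Gamma'/\Gamma|,\qquad a(r)=re^{\Lambda r},\qquad b(r)=-\tfrac38\operatorname{sgn}(\Gamma)\,a'(r).$$
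By (13),
$$(aH+bZ'-b'Z)'=(a'+2b)K+(a'-2b)Q+hP-b''Z, \tag{15}$$
where $h=\frac12(a'+a\Gamma'/\Gamma-2a/r)-2b$. We have $a'\pm2b\ge\frac14$, and
$$h=\begin{cases}\frac12e^{\Lambda r}\big(\frac12+r(\frac52\Lambda+\Gamma'/\Gamma)\big)\ge\frac14&\text{if }\Gamma>0,\\[2pt] \frac12e^{\Lambda r}\big(-\frac52+r(-\frac12\Lambda+\Gamma'/\Gamma)\big)\le-\frac54&\text{if }\Gamma<0 .\end{cases}$$
So the right side of (15) is at least $\frac14([v_r^2+v_t^2]+|P|)-CZ$. On $(0,R]$ we have $Z\le C|P|^{1/2}$, so the last term can be absorbed at the cost of an additive constant.

The function $aH+bZ'-b'Z$ vanishes at $0$, and it is bounded at $R$ by Step 2. Integrating (15) gives
$$\int_0^Rn^2\,dr\le C. \tag{16}$$

**Step 4: a bound uniform in time.** This step follows the idea of Cazenave's estimates for global solutions [Ca]. Let
$$\mathcal E(t)=\int_0^R(v_t^2+v_r^2+m^2v^2)\,dr .$$
We have $v^2\le r\mathcal E$ on $(0,R)$. Together with Hardy's inequality this gives $\|v^3/r^2\|_{L^2(0,R)}\le2\mathcal E^{3/2}$. Hence $|\mathcal E'|\le2|v_tv_r|(t,R)+C\mathcal E^2$, and so
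$$\Big|\frac d{dt}\log(1+\mathcal E)\Big|\le2|v_tv_r|(t,R)+C\mathcal E .$$
By Step 2 and (16), the right side has bounded integral over a period. Also $\min\mathcal E\le C$ by (16). Therefore $\sup\mathcal E\le C$, and $|U|\le Cr^{-1/2}$ for $r\le R$.

**Step 5: conclusion.** Let $f=\Gamma U^3$. Steps 2 and 4 give
$$[f^2+f_t^2]^{1/2}\le\begin{cases}Cr^{-1}[U^2+U_t^2]^{1/2},&r\le R,\\ Cr^{-3},&r\ge R .\end{cases}$$
By (16), $[U^2+U_t^2]^{1/2}$ is bounded in $L^2(B_R)$. Also $r^{-1}\in L^{14/5}(B_R)$ and $\frac5{14}+\frac12=\frac1p$. So the left side is bounded in $L^p(\mathbb R^3)$. Since $p\le2$, the Cauchy–Schwarz and Minkowski inequalities give
$$\sum_k\|f_k\|_p\le C\Big(\sum_k(1+k^2)\|f_k\|_p^2\Big)^{1/2}\le C\big\|[f^2+f_t^2]^{1/2}\big\|_p\le C .$$
By (2), $\|U\|\le A\|\varphi\|+C$. This proves (12), and hence Theorem B. ∎

**Remark.** If $\Gamma$ is a positive constant, $H$ is nonincreasing. By (14), the breather of Theorem B then satisfies
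$$[U(\cdot,0)^2]=H(0)\ge H(\infty)\ge\tfrac12[\varphi(\cdot,0)^2].$$
So for every $\omega>m$ the focusing equation has antiperiodic breathers of arbitrarily large pointwise amplitude.
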